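\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ev}{\mathrm{ev}}
\title{The Clebsch-Gordan form of quasi exactly solvable\\ matrix models in sl(n)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We find all the scalar and matrix representations from whose product a given finite-dimensional invariant subspace of a matrix differential realization of sl$(N+1)$ can be obtained. This decides a conjecture of Brihaye and Kosinski. For every $N\geq2$ it fails in the form known for sl(2), but it holds with larger, reducible matrices. The least degree and the smallest matrix representation are given in closed form. As a by-product we obtain ample homogeneous bundles on projective space which are not globally generated. The construction is extended to all flag manifolds and, without minimality, to arbitrary Lie algebras.
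\end{abstract}

\noindent 1. Following Zhdanov \cite{Z}, Brihaye and Kosinski \cite{BK} studied realizations of sl$(N+1)$ on the smooth functions of $x_1,\dots,x_N$ with values in $\CC^L$. Let $T_{ab}$, $a,b=0,\dots,N$, be the matrix units of gl$(N+1)$, and let $i,j$ run from $1$ to $N$. Take any $L\times L$ matrices $e_{00},e_{ij},e_{i0}$ with the same commutators as $T_{00},T_{ij},T_{i0}$, and put $D=\sum_jx_j\partial_j$. Then $T_{ab}$ is represented by
\be\label{J}
\begin{gathered}
J_{0j}=\partial_j\ ,\qquad J_{00}=e_{00}-D\ ,\qquad J_{ij}=x_i\partial_j+e_{ij}\ ,\\
J_{i0}=x_i(e_{00}-D)-\sum_jx_je_{ij}+e_{i0}\ .
\end{gathered}
\ee
The matrices of \cite{BK} are $A_i^j=e_{ij}$, $B_i=-e_{i0}$, $C=-e_{00}$; the last of their commutation rules has to be read as $[C,B_i]=B_i$. The central matrix $\sum_ae_{aa}$ drops out of the traceless generators. Subtracting a multiple of it from each $e_{aa}$, we assume that it vanishes. The one exception is the scalar realization $j^{(m)}$, which we normalize by $e_{00}=m$, $e_{ij}=e_{i0}=0$. For $m=0,1,\dots$ it preserves the space $P_m$ of polynomials of degree at most $m$.

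The main result of \cite{BK} concerns $N=1$. Every irreducible finite-dimensional invariant subspace is then carried, by a similarity transformation in a subspace of $\CC^L$, onto a Clebsch-Gordan component of $P_m\otimes W$, with $W$ an irreducible matrix representation. The authors conjectured that for every $N$ all finite-dimensional invariant subspaces arise from such products.

To cover the possible readings of the conjecture we use the following definition. Let $U\neq0$ be a finite-dimensional invariant subspace, and let $E\subset\CC^L$ be the span of the values of its elements. We shall see that $E$ is invariant under the matrices $e$. Let $X\mapsto w_X$ be a representation of sl$(N+1)$ in a finite-dimensional space $W$. We say that $U$ is {\sl of type} $(m,W)$ if there is a smooth matrix function $\Phi(x):E\to W$, injective at each point, such that
\be\label{type}
(j^{(m)}_X+w_X)\,\Phi=\Phi\,J_X\ ,\qquad X\in{\rm sl}(N+1),
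\ee
on $E$-valued functions. Injectivity means that no component of the wave function is discarded. In \cite{BK}, $\Phi$ is invertible and $W$ is irreducible.

Our main result is the list of all the types of an arbitrary $U$, for all $N$ and $L$. They are exactly the pairs with $m$ an integer, $m\geq m(U)$, and $W\supset W_m(U)$, where $W_m(U)$ and $m(U)$ are given by eqs.~(\ref{Wm}) and (\ref{mU}). It follows that, for every $N\geq2$, the conjecture is false if $\Phi$ is required to be invertible, false if $W$ is required to be irreducible, and true if neither is required. For irreducible $U$ we also determine exactly when each requirement can be met.

Several neighbouring facts are known. Smirnov and Turbiner \cite{ST} described invariant subspaces of (\ref{J}) when $e_{i0}=0$ and the $e_{ij}$ are irreducible. In general the elements of $U$ are sections of a homogeneous vector bundle on projective space, and these are computed by Frobenius reciprocity \cite{Bott,OR,Bor}. The lattice of submodules that we use in Section 4 is also known \cite{Cas,MH}. In the language of bundles, the mere existence of some type with $m$ large follows from Serre's theorem on twisting \cite{Serre}. The closest work is that of Ottaviani and Rubei \cite{OR2}, who characterize the minimal free resolutions of homogeneous bundles on the projective plane. To our knowledge the exact list of types, and the consequences drawn from it below, have not been given before.

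\bigskip
\noindent 2. We begin with a problem about constant matrices. It costs nothing to treat it for any complex semisimple Lie algebra $\fg$. Let $X_\alpha,H_\alpha,Y_\alpha$ be the Chevalley generators attached to the simple roots, and write $\lambda_\alpha=\lambda(H_\alpha)$ for a weight $\lambda$. Fix a nonempty set $\Sigma$ of simple roots. Let $\fl$ be generated by the Cartan subalgebra and the $X_\beta,Y_\beta$ with $\beta\notin\Sigma$. Let $\fn$ be the sum of the negative root spaces not contained in $\fl$, and put $\fp=\fl\oplus\fn$.

A weight $\chi$ with $\chi_\beta=0$ for $\beta\notin\Sigma$ is a one-dimensional representation of $\fp$. Its product with a $\fp$-module $M$ is denoted $M(\chi)$. We write $V_\lambda$ and $R_\lambda$ for the irreducible finite-dimensional modules of $\fg$ and of $\fl$ with highest weight $\lambda$. A weight vector is called {\sl primitive} if it is killed by all $X_\beta$, $\beta\notin\Sigma$.

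We recall two standard facts. First, $V_\lambda$ is the quotient of the Verma module by the submodule generated by the singular vectors $Y_\alpha^{\lambda_\alpha+1}v_\lambda$, with $\alpha$ simple (\cite{Hum}, Theorem 21.4). That submodule is obtained from these vectors by lowering operators alone, and the lowering operators belong to $\fp$. By the Poincar\'e-Birkhoff-Witt theorem, the Verma module is the universal $\fp$-module generated by a primitive vector of weight $\lambda$. In a finite-dimensional $\fp$-module $M$ the relations with $\alpha\notin\Sigma$ hold automatically, by sl(2) theory. Evaluation on $v_\lambda$ therefore gives
\be\label{K}
{\rm Hom}_\fp(V_\lambda,M)\simeq K_\lambda(M)\ ,
\ee
where $K_\lambda(M)$ is the space of primitive $\varphi\in M$ of weight $\lambda$ such that $Y_\alpha^{\lambda_\alpha+1}\varphi=0$ for all $\alpha\in\Sigma$.

Second, grade $V_\lambda$ by the {\sl depth}, that is, by the number of roots from $\Sigma$ subtracted from $\lambda$. The part of depth zero is $R_\lambda$ and it generates $V_\lambda$ under $\fn$. Hence $\fn V_\lambda$ is the part of positive depth, and
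\be\label{top}
V_\lambda/\fn V_\lambda\simeq R_\lambda\ .
\ee

Now let $E$ be a quotient, as a $\fp$-module, of a finite-dimensional $\fg$-module $U$. We ask for which $\chi$, and for which finite-dimensional $\fg$-modules $W$, there is an injective $\fp$-map $E\to W(\chi)$. The dual $E^*\subset U^*$ is completely reducible under $\fl$, and $\fn$ acts nilpotently in it. Put
\be\label{S}
S=\{v\in E:\ \fn v=0\}\ ,\qquad S^*=E^*/\fn E^*\simeq\bigoplus_\tau c_\tau R_\tau\ ,
\ee
where the $c_\tau$ are multiplicities. By duality, the injections in question correspond to surjections $W^*\to E^*(\chi)$.

Suppose that such a surjection exists, and write $W^*=\bigoplus n_\lambda V_\lambda$. By (\ref{top}) it induces a surjection of $\fl$-modules $\bigoplus n_\lambda R_\lambda\to\bigoplus c_\tau R_{\tau+\chi}$. So $\tau+\chi$ is dominant integral and $n_{\tau+\chi}\geq c_\tau$ whenever $c_\tau>0$. Moreover, each primitive vector of $S^*(\chi)$ is the image of a highest weight vector of $W^*$, and the image of the latter in $E^*(\chi)$ lies in $K_{\tau+\chi}(E^*(\chi))$. Thus the following condition holds.
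\begin{itemize}
\item[$(C_\chi)$] Whenever $c_\tau>0$, the weight $\tau+\chi$ is dominant integral, and every primitive vector of weight $\tau$ in $S^*$ is the restriction of a primitive $\varphi\in E^*$ of weight $\tau$ with
\be\label{C}
Y_\alpha^{\tau_\alpha+\chi_\alpha+1}\varphi=0\ ,\qquad\alpha\in\Sigma\ .
\ee
\end{itemize}

Conversely, assume $(C_\chi)$. Lift in this way a basis of the primitive vectors of each weight in $S^*$. By (\ref{K}) the lifts define a $\fp$-map from $\bigoplus c_\tau V_{\tau+\chi}$ to $M=E^*(\chi)$, whose image $M'$ obeys $M=M'+\fn M$. Iterating, we get $M=M'+\fn^pM$ for all $p$, and so $M=M'$. We have proved:

\medskip
\noindent{\bf (A)} {\sl The module $E$ embeds in $W(\chi)$ if and only if $(C_\chi)$ holds and $W$ contains a copy of}
\be\label{Wchi}
W_\chi=\bigoplus_\tau c_\tau V_{\tau+\chi}^{\,*}\ .
\ee

\bigskip
\noindent 3. We now apply this to the operators (\ref{J}). Here $\Sigma$ consists of the first simple root, $Y_\alpha=T_{10}$, and $\fn$ is spanned by the $T_{i0}$. The matrices $e$ make $\CC^L$ a $\fp$-module. Weights are written as sequences $\lambda=(\lambda_0,\dots,\lambda_N)$ of eigenvalues of the $T_{aa}$, and $j^{(m)}$ corresponds to $\chi_m=(m,0,\dots,0)$. The weights of $U$ have sum zero. We let the unit matrix act as $-m$ in $W$, so that (\ref{type}) holds for all of gl$(N+1)$. We shall use repeatedly that the eigenvalues of each $T_{aa}$ in $V_\lambda$ are $\lambda_N,\lambda_N+1,\dots,\lambda_0$.

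Put $\theta=\sum_jx_jT_{0j}$ and $g=\exp\theta$. In any finite-dimensional representation, $g$ commutes with $T_{0j}$ and
\be\label{conj}
\begin{gathered}
g\,\partial_j\,g^{-1}=\partial_j-T_{0j}\ ,\qquad gT_{00}g^{-1}=T_{00}-\theta\ ,\qquad gT_{ij}g^{-1}=T_{ij}+x_iT_{0j}\ ,\\
gT_{i0}g^{-1}=x_i(T_{00}-\theta)-\sum_jx_jT_{ij}+T_{i0}\ .
\end{gathered}
\ee

As noticed in \cite{BK}, the $\partial_j$ are nilpotent in $U$, so $U$ consists of polynomials. By (\ref{J}) the evaluation $\ev(u)=u(0)$ is a $\fp$-map, and Taylor's formula reads $u(x)=\ev(gu)$. Hence $E=\ev(U)$ is a $\fp$-submodule of $\CC^L$ and a quotient of $U$.

Conversely, let $\pi$ be a $\fp$-map from a finite-dimensional $\fg$-module to $\CC^L$. Comparison of (\ref{conj}) with (\ref{J}) shows that $v\mapsto\pi(gv)$ intertwines $T_{ab}$ with $J_{ab}$. In view of (\ref{K}), the finite-dimensional invariant subspaces are thus obtained by choosing a subspace of each $K_\lambda(\CC^L)$ and applying the generators to these constant vectors. This is the reciprocity mentioned in Section 1.

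Consider next eq.~(\ref{type}). For $X=T_{0j}$ it says $\partial_j\Phi=-w_{0j}\Phi$, so that
\be\label{Phi}
\Phi(x)=\exp\Big(-\sum_jx_jw_{0j}\Big)\,\iota
\ee
with a constant injection $\iota:E\to W$. In particular $\Phi$ is a polynomial. By (\ref{conj}), the operators $g(j^{(m)}_X+w_X)g^{-1}$ are the operators (\ref{J}) built on the $\fp$-module $W(\chi_m)$; this is the similarity transformation of \cite{BK}. The remaining equations in (\ref{type}) therefore say precisely that $\iota$ is a $\fp$-map. So $U$ is of type $(m,W)$ if and only if $E$ embeds in $W(\chi_m)$.

When this is so, the components of the elements of $\Phi U$ span a nonzero finite-dimensional space invariant under $j^{(m)}$. By reciprocity for $L=1$, $m$ is a nonnegative integer and this space is $P_m$. Thus $\Phi U$ is indeed a subrepresentation of $P_m\otimes W$.

It remains to make (A) explicit. The space $S$ is the common kernel of the $e_{i0}$ in $E$. Let $c_{k,\nu}$ be the multiplicity in $S$ of the $\fl$-module on which $e_{00}=k$ and the $e_{ij}$ have highest weight $\nu=(\nu_1,\dots,\nu_N)$. The dual of this module has highest weight $\tau=(-k,-\nu_N,\dots,-\nu_1)$. Hence (\ref{Wchi}) becomes
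\be\label{Wm}
W_m(U)=\bigoplus_{k,\nu}c_{k,\nu}\,V_{(\nu_1,\dots,\nu_N,\,k-m)}\ .
\ee
For integer $m$, the dominance of $\tau+\chi_m$ and eq.~(\ref{C}) read
\be\label{Cm}
-\nu_N\leq m-k\ ,\qquad T_{10}^{\,m-k+\nu_N+1}\varphi=0\ .
\ee

Let $U=\bigoplus U_\lambda$ be the decomposition into isotypic components, and let $S_k$ be the eigenspace $e_{00}=k$ in $S$. For $0\neq v\in S_k$, let $t(v)$ be the least $t$ such that $v\in\ev(\bigoplus_{\lambda_N\leq t}U_\lambda)$. We define
\be\label{mU}
m(U)=\max_k\ \max_{0\neq v\in S_k}\ \big(k-t(v)\big)\ .
\ee
By the minimality of $t(v)$, the number $k$ is an eigenvalue of $J_{00}$ in some $U_\lambda$ with $\lambda_N=t(v)$. So $m(U)$ is an integer between $0$ and the largest $\lambda_0-\lambda_N$ occurring in $U$.

Suppose that $U$ is of type $(m,W)$, and take $0\neq v\in S_k$. The vector $\iota v$ has a nonzero projection on some irreducible summand $V_\mu$ of $W$, and this projection is killed by $\fn$. By the dual of (\ref{top}), the vectors of $V_\mu$ killed by $\fn$ form the eigenspace $T_{00}=\mu_N$. Hence $\mu_N=k-m$. By the definition of $t(v)$, there is a $U_\lambda$ with $\lambda_N\leq t(v)$ such that $\Phi U_\lambda$ has a nonzero projection on $P_m\otimes V_\mu$. So $V_\lambda$ occurs in this product. Since $m-D$ has nonnegative eigenvalues in $P_m$, the eigenvalues of $T_{00}$ in the product are at least $\mu_N$. Therefore
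\be
k-m=\mu_N\leq\lambda_N\leq t(v)\ ,
\ee
which gives $m\geq m(U)$.

Conversely, let $m\geq m(U)$ be an integer. Let $\varphi_0\in S^*$ be a nonzero primitive vector of weight $\tau=(-k,-\nu_N,\dots,-\nu_1)$. It vanishes on $S_{k'}$ for $k'\neq k$. By (\ref{mU}), the submodule
\be
F=\ev\Big(\bigoplus_{\lambda_N<k-m}U_\lambda\Big)
\ee
meets $S_k$ only in zero. Since $E$ is completely reducible under $\fl$, there is an $\fl$-invariant projection $E\to S_k$ which kills $F$ and the other eigenspaces of $e_{00}$. Composing it with $\varphi_0$, we extend $\varphi_0$ to a primitive $\varphi\in E^*$ of weight $\tau$ which vanishes on $F$.

As an element of $U^*$, this $\varphi$ lies in the sum of the $U_\lambda^*$ with $\lambda_N\geq k-m$. In that $\fg$-module all eigenvalues of $T_{11}$ are at most $m-k$. The eigenvalue of $T_{11}$ on $\varphi$ is $-\nu_N$, which proves the inequality in (\ref{Cm}). Since $T_{10}$ raises $T_{11}$ by one, the vector $T_{10}^{\,m-k+\nu_N+1}\varphi$ has eigenvalue $m-k+1$, and so it vanishes. Thus $(C_{\chi_m})$ holds, and (A) gives our main result.

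\medskip
\noindent{\bf (B)} {\sl A finite-dimensional invariant subspace $U\neq0$ of the operators (\ref{J}) is of type $(m,W)$ if and only if $m$ is an integer, $m\geq m(U)$, and $W$ contains a copy of $W_m(U)$.}

\medskip
By Weyl's formula $\dim W_m(U)$ increases strictly with $m$. The choice $m=m(U)$, $W=W_{m(U)}(U)$ therefore minimizes both the degree and the size of the matrices, and it is the only choice of least size.

\bigskip
\noindent 4. For an irreducible $U\simeq V_\lambda$ the answer can be read off a diagram. Let $a_i=\lambda_{i-1}-\lambda_i$ be the Dynkin labels. Let $\mathcal B$ be the box of integer vectors $d$ with $0\leq d_i\leq a_i$, ordered componentwise. We write $|d|=\sum d_i$, and $\epsilon_i$ for the unit vectors. The branching rule from gl$(N+1)$ to gl$(N)$ gives the multiplicity free decomposition
\be\label{branch}
V_\lambda=\bigoplus_{d\in\mathcal B}R[d]\ ,\qquad R[d]=R_{(\lambda_0-|d|,\ \lambda_1+d_1,\ \dots,\ \lambda_N+d_N)}\ .
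\ee

It is known that $\fn R[d]$ is the sum of all the $R[d+\epsilon_i]$ with $d+\epsilon_i\in\mathcal B$ (see \cite{MH}, Lemma 16, and compare \cite{Cas}). Let us recall why. No other term of (\ref{branch}) occurs in $\fn\otimes R[d]$. On the other hand, put $\nu_i=\lambda_i+d_i$ and take a Gelfand-Tsetlin pattern whose first rows are $\lambda$, $\nu$ and $(\nu_1,\dots,\nu_{N-1})$. The generator $T_{N0}$ raises the entry $\nu_i$ with the coefficient (\cite{Mol}, Theorem 2.3)
\be
-\,\frac{\prod_{b=0}^N(\nu_i-\lambda_b+b+1-i)}{\prod_{j\neq i}(\nu_i-\nu_j+j-i)}\ ,
\ee
which is nonzero for $\lambda_i\leq\nu_i<\lambda_{i-1}$.

Consequently the nonzero $\fp$-quotients of $V_\lambda$ are the spaces $E_I=\bigoplus_{d\in I}R[d]$, where $I\subset\mathcal B$ is a {\sl diagram}: a nonempty set which contains, with any $d$, all smaller elements of $\mathcal B$. Every diagram occurs for some $U$, since we may take $\CC^L=E_I$. We call the maximal elements of $I$ its {\sl corners}.

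For $E=E_I$ the space $S$ is the sum of the $R[d]$ over the corners, and $t(v)=\lambda_N$ for all $v$. Eq.~(\ref{mU}) gives
\be\label{mI}
m(U)=|a|-\min\{\,|d|:\ d\ \text{a corner of}\ I\,\}\ .
\ee
By (\ref{Wm}), $W_m(U)$ has one irreducible summand for each corner $d$, with Dynkin labels
\be\label{b}
b_i=a_{i+1}+d_i-d_{i+1}\quad(i<N)\ ,\qquad b_N=m-|a|+|d|+d_N\ .
\ee

Let us see when $\Phi$ can be invertible, that is, when $E_I\simeq W(\chi_m)$. Since $E_I/\fn E_I=R_\lambda$, eq.~(\ref{top}) then forces $W=V_{\lambda-\chi_m}$. The branching rule for this module gives $I=\{d\in\mathcal B:d_1\leq a_1-m\}$. Conversely, for such a diagram eqs.~(\ref{mI}) and (\ref{b}) give $m(U)=m$ and $W_m(U)=V_{\lambda-\chi_m}$, which has the same dimension as $E_I$. To sum up:

\medskip
\noindent{\bf (C)} {\sl Let $U$ be irreducible with diagram $I$. The least degree is (\ref{mI}), and the least number of irreducible summands of $W$ is the number of corners of $I$. In particular, $W$ can be taken irreducible if and only if $I$ has one corner. The matrix $\Phi$ can be taken invertible if and only if $I$ has one corner and this corner has the form $(d_1,a_2,\dots,a_N)$.}

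\medskip
For $N=1$ every diagram is of the last kind, and we recover the theorem of \cite{BK}. For $N=2$ there are $\binom{a_1+a_2+2}{a_1+1}-1$ diagrams. Only $(a_1+1)(a_2+1)$ of them admit an irreducible $W$, and only $a_1+1$ admit an invertible $\Phi$. For any $N\geq2$, the choice $a=(q,q,0,\dots,0)$, $I=\{d:|d|\leq q\}$ requires $q+1$ summands, so their number is unbounded.

The simplest counterexample can be checked by hand. Take $L=N\geq2$. Before the central shift, let $e_{00}=e_{i0}=0$, and let $-e_{ij}$ be the $N\times N$ matrix unit with entry $1$ in position $(j,i)$. The constant vectors and the column $(x_1,\dots,x_N)$ span an invariant subspace. No invertible $\Phi$ exists, because sl$(N+1)$ has no nontrivial representation of dimension $N$.

For an example where $W$ must be reducible, take the octet of sl(3), $a=(1,1)$, with $I=\{(0,0),(1,0),(0,1)\}$. Here $L=6$ and $m(U)=1$. The smallest $W$ has the summands $b=(2,0)$ and $b=(0,1)$, of dimensions $6$ and $3$. No irreducible $W$ works, whatever its size and whatever the value of $m$.

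\bigskip
\noindent 5. One might hope to compute $m(U)$ from the one-variable theory. The operators $J_{01}$, $J_{00}-J_{11}$, $J_{10}$ restrict to the line $x_2=\dots=x_N=0$, where they form a realization of sl(2) of Zhdanov's kind. The restriction of $U$ to this line is invariant and has the same space of values $E$. Let $s(U)$ be its least degree, and put $H=T_{00}-T_{11}$, $Y=T_{10}$. By Section 3, $s(U)$ is the least $m$ for which $E$, as a module over $H$ and $Y$, embeds in an sl(2)-module with $H$ shifted by $m$. Clearly $s(U)\leq m(U)$. We show that there is no bound in the other direction.

Let $N\geq2$ and $q\geq1$, and take
\be\label{ex}
a=(q+1)\epsilon_1+q\,\epsilon_N\ ,\qquad I'=\{d\in\mathcal B:\ d_N<q\}\ ,\qquad I=I'\cup\{q\epsilon_N\}\ .
\ee
Up to a common shift of its entries, $\lambda=(q+1,0,\dots,0,-q)$. The diagram $I'$ has the single corner $(q+1)\epsilon_1+(q-1)\epsilon_N$, and $I$ has the additional corner $q\epsilon_N$. By (\ref{mI}), the subspace $U$ with $E=E_I$ has $m(U)=q+1$, whereas $E_{I'}$ embeds in $W'(\chi_1)$ for some $\fg$-module $W'$.

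The kernel of the resulting map $\sigma:E\to E_{I'}\to W'(\chi_1)$ is $R[q\epsilon_N]$. By (\ref{branch}) this is the one-dimensional module $\chi_1$. It is spanned by a vector $v$ with $Hv=v$ and $Yv=0$.

We claim that $v\notin YE$. Otherwise $v=Yz$, and we may assume $Hz=3z$. Then $\sigma z$ is a vector of $W'$ killed by $Y$, on which the unshifted $H$ has the eigenvalue $2$. In a finite-dimensional sl(2)-module, $Y$ kills no nonzero vector of positive weight. So $\sigma z=0$, and $z$ is a multiple of $v$. This gives $v=Yz=0$, a contradiction.

Since $YE$ is invariant under $H$, there is a linear form $\psi$ on $E$ with $\psi(v)=1$, $\psi\circ Y=0$ and $\psi\circ H=\psi$. The pair $(\sigma,\psi)$ embeds $E$ in $(W'\oplus\CC)(\chi_1)$, compatibly with $H$ and $Y$. Thus $s(U)\leq1$. The value $0$ is excluded, because $v$ has positive weight and is killed by $Y$. Hence:

\medskip
\noindent{\bf (D)} {\sl For all $N\geq2$ and $q\geq1$ there is an irreducible invariant subspace with $s(U)=1$ and $m(U)=q+1$.}

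\medskip
The first case, $N=2$ and $q=1$, has $L=10$ and $\dim U=15$.

This has a geometric consequence. Let $\mathcal E$ and $\mathcal E'$ be the homogeneous bundles on $\mathbb P^N$ with fibres $E_I$ and $E_{I'}$. The module $W(\chi_m)$ corresponds to $W\otimes\mathcal O(m)$. Since evaluation of global sections is equivariant, $\mathcal E^*(m)$ is globally generated exactly when $E$ embeds in some $W(\chi_m)$, that is, when $m\geq q+1$. On the other hand, there is an exact sequence
\be
0\to\mathcal E'^*(m)\to\mathcal E^*(m)\to\mathcal O(m-1)\to0\ ,
\ee
and $\mathcal E'^*(1)$ is globally generated. A positive twist of a globally generated bundle is ample, and an extension of ample bundles is ample \cite{Laz}. Therefore {\sl for $2\leq m\leq q$ the homogeneous bundle $\mathcal E^*(m)$ is ample but not globally generated.}

Nef bundles on the plane which are not globally generated are known; see for instance \cite{Ohno}. Global generation of homogeneous bundles was studied by Snow \cite{Snow}. In Theorem 1 and Remark 1 of the preprint \cite{Ch} it is asserted that strictly nef, and even nef, homogeneous bundles are globally generated. The family (\ref{ex}) shows that this fails, and that no fixed twist repairs it. It does not contradict the ampleness asserted there.

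\bigskip
\noindent 6. We finally leave sl$(N+1)$, in two steps. First let $\fg$ and $\fp$ be as in Section 2. Let $\fn_+$ be the nilpotent subalgebra opposite to $\fn$, so that $\fg=\fn_+\oplus\fp$, and let $G_+=\exp\fn_+$. A matrix representation $e$ of $\fp$ defines the standard realization on the functions on $G_+$,
\be\label{JG}
(J_Xf)(g)=\frac{d}{dt}f\big(\exp(tX'_+)\,g\big)\Big|_{t=0}+e(X'_\fp)f(g)\ ,\qquad {\rm Ad}_gX=X'_++X'_\fp\ .
\ee
By (\ref{conj}), eq.~(\ref{J}) is a special case. The scalar realizations $j^\chi$ correspond to $e=\chi$, and the type $(\chi,W)$ is defined as in (\ref{type}).

The elements of $\fn_+$ act as left invariant vector fields, and they are nilpotent in a finite-dimensional invariant subspace $U$. So again $u(g)=\ev(gu)$, where the evaluation at the identity is a $\fp$-map onto $E$. From $w(X'_+)+w(X'_\fp)=w(g)w_Xw(g)^{-1}$ we see that $w(g)(j^\chi_X+w_X)w(g)^{-1}$ is the operator (\ref{JG}) built on $W(\chi)$. The intertwining relation thus says that $w(g)\Phi(g)$ is a constant $\fp$-map $E\to W(\chi)$. Hence (A) describes all the types of $U$.

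Let $\kappa_\alpha$ be the largest eigenvalue of $H_\alpha$ in $U$. The eigenvalues of $H_\alpha$ in $U^*$ then lie between $-\kappa_\alpha$ and $\kappa_\alpha$. Suppose that the $\chi_\alpha$, $\alpha\in\Sigma$, are integers with $\chi_\alpha\geq\kappa_\alpha$. Any primitive vector of weight $\tau$ in $S^*$ lifts to a primitive $\varphi\in E^*\subset U^*$, and $\tau_\alpha+\chi_\alpha\geq0$. The vector in (\ref{C}) has the $H_\alpha$-eigenvalue $-\tau_\alpha-2\chi_\alpha-2<-\kappa_\alpha$, so it vanishes. Thus $(C_\chi)$ holds.

This bound is attained for every $V_\lambda$ and every $\alpha\in\Sigma$. Choose an extremal weight $\tau$ of $V_\lambda^*$ with $\tau_\alpha=-\kappa_\alpha$. As long as $\tau_\beta<0$ for some $\beta\notin\Sigma$, reflect $\tau$ in $\beta$. This adds a positive multiple of $\beta$, so it does not increase $\tau_\alpha$, which is already minimal. After finitely many steps we reach an extremal weight with $\tau_\alpha=-\kappa_\alpha$ whose weight vector is primitive. Let $E^*$ be the $\fp$-submodule generated by this vector, and take $\CC^L=E$. Then $S^*=R_\tau$, and $(C_\chi)$ requires $\chi_\alpha\geq\kappa_\alpha$.

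Reducible $W$ are unavoidable as soon as $\fg$ is simple of rank at least two. Take all $\lambda_\alpha=1$, and let $E$ be the quotient of $V_\lambda$ by its part of depth at least two. The relations $Y_\alpha^2v_\lambda=0$, $\alpha\in\Sigma$, have depth two. So the part of depth one, which lies in $S$, is $\fn_1\otimes R_\lambda$, where $\fn_1$ is the part of depth one of $\fn$.

If $\Sigma$ has several elements, $\fn_1$ is already reducible. If $\Sigma=\{\alpha\}$, take a simple root $\beta$ adjacent to $\alpha$. The simple ideal of $\fl$ containing $X_\beta$ acts nontrivially in both factors, so its adjoint representation occurs in both ${\rm End}\,\fn_1$ and ${\rm End}\,R_\lambda$. This gives a non-scalar $\fl$-invariant endomorphism of $\fn_1\otimes R_\lambda$. In either case $S$ is reducible, and so is $W_\chi$. We have obtained:

\medskip
\noindent{\bf (E)} {\sl For the realizations (\ref{JG}), $U$ is of type $(\chi,W)$ if and only if $(C_\chi)$ holds and $W\supset W_\chi$. The condition holds for all integers $\chi_\alpha\geq\kappa_\alpha$, $\alpha\in\Sigma$, and for no irreducible $V_\lambda$ can any of these bounds be lowered. Among simple Lie algebras, sl(2) is the only one for which every irreducible $U$ admits an irreducible $W$.}

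\medskip
If we give up minimality, no assumption on the Lie algebra is needed. Let $\fg$ be any Lie algebra of operators $J_X=\xi_X+M_X(x)$, where the $\xi_X$ are vector fields and the $M_X$ are smooth matrix functions. Let $U$ be a finite-dimensional invariant subspace. We work near a point around which the space $E_x$ of values of $U$ has constant dimension $r\geq1$; the dimension is locally constant on a dense open set. The argument adapts Chevalley's classical use of exterior powers in the theory of algebraic groups (compare \cite{BHM}).

Choose $u_1,\dots,u_r\in U$ whose values form a basis of $E_x$, and identify an $E_x$-valued function with the column of its coordinates in this basis. Since $J_Xu_p\in U$, the operator $J_X$ acts on these columns as $\xi_X+M'_X(x)$, with an $r\times r$ matrix $M'_X$. Put $j_X=\xi_X+{\rm Tr}\,M'_X$. Then for any columns $f_1,\dots,f_r$,
\be\label{det}
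j_X\det(f_1,\dots,f_r)=\sum_{p=1}^r\det(f_1,\dots,J_Xf_p,\dots,f_r)\ .
\ee
Every function is such a determinant, so the $j_X$ form a scalar realization of $\fg$. By (\ref{det}) it preserves the finite-dimensional space $P$ spanned by the determinants of $r$ elements of $U$.

Let $W=(\wedge^{r-1}U)^*$, with the action $w$ induced from $U$, and define
\be
(\Phi f)(v_1\wedge\dots\wedge v_{r-1})=\det(f,v_1,\dots,v_{r-1})\ ,\qquad v_p\in U\ .
\ee
The map $\Phi(x)$ is injective, because the values of $U$ span $E_x$. Moving the last $r-1$ terms of (\ref{det}) to the left, we get $(j_X+w_X)\Phi=\Phi J_X$. Finally $\Phi U\subset P\otimes W$ by the definition of $P$. Therefore:

\medskip
\noindent{\bf (F)} {\sl Near any point of constant nonzero rank, every finite-dimensional invariant subspace of any Lie algebra of operators $\xi_X+M_X(x)$ is carried, by a pointwise injective matrix function, onto a subrepresentation of $P\otimes W$. Here $P$ is a finite-dimensional invariant space of a scalar realization with the same vector fields, and $W$ is a representation by constant matrices.}

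\end{document}
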